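\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}

\newcommand{\Rbb}{\mathbb R}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\title{A hot spots theorem for the mixed eigenvalue problem on simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that on a simply connected planar Lipschitz domain $\Omega$, the first mixed Laplace eigenfunction has no interior critical points whenever the Dirichlet region is connected and has diameter at most $\frac14\sqrt{|\Omega|}$. Hatcher's earlier theorem required convexity and a diameter exponentially small in the aspect ratio. We deduce our result from a spectral criterion: it is enough that the first mixed eigenvalue be at most $7/18=0.388\ldots$ times the first Dirichlet eigenvalue. The criterion is false with $0.394$ in place of $7/18$.
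\end{abstract}

\section{Introduction}\label{intro}

Let $\Omega\subseteq\Rbb^2$ be a bounded Lipschitz domain and $D\subseteq\overline\Omega$ a compact set. We always assume that $D$ contains a connected set with more than one point, and that $\Omega\setminus D$ is non-empty and connected. We study the problem
\begin{equation}\label{mixed}
\begin{cases}
-\Delta u=\lambda u&\text{in }\Omega\setminus D,\\
u=0&\text{on }D,\\
\partial_\nu u=0&\text{on }\partial\Omega\setminus D,
\end{cases}
\end{equation}
in the weak sense recalled in Section \ref{estimates}. Its lowest eigenvalue $\lambda_1^D$ is positive and simple. We write $u_1^D$ for the non-negative $L^2$-normalized eigenfunction. No regularity is required of $D$.

\begin{thm}\label{main}
Suppose that $\Omega$ is simply connected. If $D$ is connected and
\[\diam D\leq\tfrac14\sqrt{|\Omega|},\]
then $u_1^D$ has no critical points in $\Omega\setminus D$.
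\end{thm}

Recall that the \emph{width} of a convex domain is the least width of a strip containing it.

\begin{thm}\label{convex}
Suppose that $\Omega$ is convex, with diameter $d$ and width $w$. If $D$ is connected and
\[\diam D\leq\max\{\tfrac1{10}d,\;d-\tfrac52w\},\]
then $u_1^D$ has no critical points in $\Omega\setminus D$.
\end{thm}

\begin{remk}
Let $j_0\approx2.40483$ and $j_1\approx3.83171$ be the first positive zeros of the Bessel functions $J_0$ and $J_1$. Hatcher \cite[Theorem 1.1]{H} reached the same conclusion for convex $\Omega$ under the condition
\[\diam D\leq\sqrt{|\Omega|/\pi}\,\exp\Big(-\frac{4\pi}{j_0^2}\cdot\frac{d^2}{|\Omega|}\Big).\]
The right-hand side is always below $\sqrt{|\Omega|}/28$. For a $10\times1$ rectangle it is below $10^{-9}$, whereas Theorem \ref{convex} allows $\diam D=7.5$.

Both of our bounds have the optimal order, because the choice $D=\partial\Omega$ produces an interior maximum. Indeed, the disk shows that $\frac14$ cannot be raised to $2/\sqrt\pi$ in Theorem \ref{main}. In Theorem \ref{convex}, the bound cannot be raised to $d$ for any domain, so it is asymptotically sharp as $w/d\to0$.
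\end{remk}

\begin{remk}
Neither topological hypothesis of Theorem \ref{main} can be dropped, however small $D$ is. Example \ref{disconnected} shows that $D$ must be connected even when $\Omega$ is a square and $D\subseteq\partial\Omega$. This answers a question raised in \cite[Remark 1.2]{H}. Example \ref{hole} treats a domain with one hole.
\end{remk}

Rauch's hot spots conjecture (see \cite{BB}) predicts that second Neumann eigenfunctions attain their extrema only on the boundary. A recent preprint of OpenAI \cite{OAI} excludes interior critical points of these eigenfunctions on smooth simply connected planar domains, and rougher domains are treated in \cite{DJYZ,Li}. These theorems do not cover \eqref{mixed}, for which interior maxima do occur when $D$ is large. For the mixed problem there are results under geometric conditions on $\Omega$ and $D$; see for instance \cite{BPP,H1,AR,BF}. For small Dirichlet regions, the only results we know are \cite{H} and its hyperbolic counterpart \cite{H2}. Both use Miyamoto's comparison with a radial solution \cite{M}, and for that reason both need a convexity assumption.

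Theorems \ref{main} and \ref{convex} follow from the eigenvalue estimates of Section \ref{estimates} and the next result. We write $\Lambda(V)$ for the first Dirichlet eigenvalue of a bounded open set $V$.

\begin{thm}\label{criterion}
Suppose that $\Omega$ is simply connected and $D$ is connected. If
\[\lambda_1^D\leq\tfrac7{18}\,\Lambda(\Omega\setminus D),\]
then $u_1^D$ has no critical points in $\Omega\setminus D$.
\end{thm}

The criterion in \cite[Proposition 1.5]{H} asks that $\lambda_1^D\leq(j_0/d)^2$, where $d=\diam\Omega$, and that the pair $(\Omega,D)$ be ``Neumann convex.'' The Faber--Krahn and isodiametric inequalities give $\Lambda(\Omega\setminus D)\geq4(j_0/d)^2$. Thus Theorem \ref{criterion} contains that criterion and shows that Neumann convexity is not needed.

Let $c_*$ be the supremum of the constants that may replace $7/18$ in Theorem \ref{criterion}. Small perturbations of a half-disk show that $c_*\leq(j_0/j_1)^2$, and it is natural to guess that equality holds. This guess is false.

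\begin{thm}\label{sharp}
There are a simply connected Lipschitz domain $\Omega$ and an arc $D\subseteq\partial\Omega$ such that $\lambda_1^D<(j_0/j_1)^2\Lambda(\Omega)$ and $u_1^D$ attains its maximum only in the interior. Consequently
\[0.3888\ldots=\frac7{18}\leq c_*<\Big(\frac{j_0}{j_1}\Big)^2=0.393\ldots\]
\end{thm}

The constant in Theorem \ref{criterion} is therefore within $1.3\%$ of the best possible. We have not determined $c_*$ exactly, nor the best constants in Theorems \ref{main} and \ref{convex}.

\begin{remk}
We prove Theorem \ref{criterion} by a maximum principle for a quadratic expression in $\nabla\log u_1^D$ and the logarithmic gradient of a second solution. This belongs to the tradition of $P$-functions \cite{Sp} and of the Cheng--Yau gradient estimate \cite{CY}. Combining a maximum principle with a continuity argument is also classical \cite{CF}. The particular expression that we use appears to be new. The proof does not use the results or methods of \cite{OAI}.
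\end{remk}

Section \ref{estimates} contains two upper bounds for $\lambda_1^D$. Theorems \ref{criterion}, \ref{main} and \ref{convex} are proved in Section \ref{proofs}. Section \ref{examples} contains the counterexamples and the proof of Theorem \ref{sharp}.

\section{Estimates for the first mixed eigenvalue}\label{estimates}

Let $H^1_D(\Omega)$ be the closure in $H^1(\Omega)$ of the restrictions of functions in $C_c^\infty(\Rbb^2\setminus D)$. By truncation and mollification, it contains every Lipschitz function that vanishes on $D$. We have
\begin{equation}\label{rayleigh}
\lambda_1^D=\min_{0\neq v\in H^1_D(\Omega)}\frac{\int_\Omega|\nabla v|^2}{\int_\Omega v^2}.
\end{equation}
The minimum is positive because $D$ has positive capacity. The minimizers are the multiples of $u_1^D$, which is smooth and positive in $\Omega\setminus D$.

The first estimate follows the comparison with an annulus in \cite[Theorem 2.3]{H}. We use the level curves of the Green function of $D$ in place of circles.

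\begin{prop}\label{area}
If $D$ is connected and $\diam D\leq\frac14\sqrt{|\Omega|}$, then $\lambda_1^D\leq2.22\,\pi/|\Omega|$.
\end{prop}

\begin{proof}
Rescale so that $|\Omega|=\pi$, and put $s_0=1/20$. Let $\Phi(z)=z+c_0+c_1z^{-1}+\cdots$ map $\{|z|>r_0\}$ conformally onto the unbounded component of $\Rbb^2\setminus D$. Then $r_0$ is the logarithmic capacity of $D$, which is at most $\frac12\diam D$ \cite[Section 5.3]{Ra}. Hence $r_0^2\leq\pi/64<s_0$.

Define $s=|\Phi^{-1}|^2$ on the image of $\Phi$, and $s=r_0^2$ elsewhere. By the area theorem, $|\{s\leq t\}|\leq\pi t$ for $t>r_0^2$. Let
\[f(t)=\log(t/s_0)-(t-s_0)\qquad(s_0\leq t\leq1),\]
and extend $f$ by constants on both sides. Then $f$ is non-decreasing, and $v=f(s)$ is Lipschitz and vanishes near $D$. Conformal invariance of the Dirichlet integral gives
\[\int_\Omega|\nabla v|^2\leq4\pi\int_{s_0}^1tf'(t)^2\,dt=4\pi(\log20-1.40125)<6.378\,\pi.\]
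On the other hand,
\[\int_\Omega v^2=\int_{s_0}^1(f^2)'(t)\,|\Omega\cap\{s>t\}|\,dt\geq\pi\int_{s_0}^1(f^2)'(t)(1-t)\,dt=\pi\int_{s_0}^1f^2\,dt.\]
With $c=s_0+\log20$, the last integral equals
\[c^2-3c+\tfrac{17}6-2s_0+\tfrac32s_0^2-\tfrac13s_0^3>2.876.\]
Since $6.378/2.876<2.22$, the claim follows from \eqref{rayleigh}.
\end{proof}

The second estimate uses the test function behind the familiar upper bound for the second Neumann eigenvalue of a convex domain; see \cite[Corollary 2.1]{BB}.

\begin{prop}\label{cone}
If $\Omega$ is convex with diameter $d$ and $\diam D<d$, then
\[\lambda_1^D\leq\Big(\frac{2j_0}{d-\diam D}\Big)^2.\]
\end{prop}

\begin{proof}
Put $R=(d-\diam D)/2$ and $k=j_0/R$. By the triangle inequality, some endpoint $p$ of a diameter of $\overline\Omega$ satisfies $\dist(p,D)\geq R$. Let $r=|x-p|$, and let $v=J_0(kr)$ for $r\leq R$ and $v=0$ otherwise. Then $v\in H^1_D(\Omega)$. A ray from $p$ meets $\Omega\cap B(p,R)$ in an interval $0<r<\ell$ with $0\leq\ell\leq R$, and Bessel's equation gives
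\[\int_0^\ell(v_r^2-k^2v^2)\,r\,dr=k\ell\,J_0(k\ell)J_0'(k\ell)\leq0.\]
Integrating over the rays, we get $\lambda_1^D\leq k^2$.
\end{proof}

\section{Proofs of the main results}\label{proofs}

Throughout this section,
\[\sigma=1.02,\qquad K=2.57.\]
Note that $K<18/7$. For $t>0$, let $u$ and $\psi$ be positive functions on an open subset of $\Rbb^2$ with
\begin{equation}\label{pair}
-\Delta u=tu,\qquad-\Delta\psi=Kt\psi.
\end{equation}
To such a pair we associate the function
\begin{equation}\label{P}
P=\sigma|\nabla\log u|^2-\nabla\log u\cdot\nabla\log\psi-\frac t2.
\end{equation}
At a critical point of $u$ we have $P=-t/2<0$. Our aim is therefore to find $\psi$ for which $P\geq0$. The main step is a pointwise computation.

\begin{lem}\label{touch}
If $P(p)=0$ and $\nabla P(p)=0$, then $\Delta P(p)<0$.
\end{lem}

\begin{proof}
After a dilation we may take $t=1$. Put $a=\nabla\log u$ and $b=\nabla\log\psi$, and let $A$ and $B$ be the Hessians of $\log u$ and $\log\psi$. By \eqref{pair},
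\[\tr A=-(1+|a|^2),\qquad\tr B=-(K+|b|^2).\]
Differentiating these identities gives $\Delta a=-2Aa$ and $\Delta b=-2Bb$. Let $g=2\sigma a-b$, and write $A:B=\tr(AB)$ and $|A|^2=A:A$. Then
\[\nabla P=Ag-Ba,\qquad\tfrac12\Delta P=\sigma|A|^2-A:B-a\cdot Ag+b\cdot Ba.\]
From now on everything is evaluated at $p$. There $Ba=Ag$, so
\begin{equation}\label{lapP}
\tfrac12\Delta P=\sigma|A|^2-A:B+(b-a)\cdot Ag.
\end{equation}

Since $P=0$, we have $a\neq0$. Rotate the coordinates so that $a=(\alpha,0)$ with $\alpha>0$, and set
\[s=\alpha^2,\qquad M=1+s,\qquad f=\sigma s-\tfrac12,\qquad A=\begin{pmatrix}x&y\\y&-M-x\end{pmatrix}.\]
The equation $P=0$ says that $\alpha b_1=f$. It follows that
\[\alpha g_1=f+1,\qquad g_2=-b_2,\qquad g_1-b_1+\alpha=M/\alpha.\]
The equation $Ba=Ag$ and the trace determine $B$:
\[\alpha B_{11}=xg_1-yb_2,\qquad\alpha B_{12}=yg_1+(M+x)b_2,\qquad B_{22}=-K-|b|^2-B_{11}.\]
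Therefore
\begin{align*}
A:B&=(2x+M)B_{11}+2yB_{12}+(M+x)(K+|b|^2)\\
&=\frac{g_1}\alpha(2x^2+2y^2+Mx)+\frac{Myb_2}\alpha+(M+x)(K+b_1^2+b_2^2),\\
(b-a)\cdot Ag&=xg_1(b_1-\alpha)+\frac{Myb_2}\alpha+(M+x)b_2^2.
\end{align*}
All terms containing $b_2$ cancel in \eqref{lapP}. Multiplying by $s$, we obtain
\begin{align*}
\frac s2\Delta P&=\sigma s(2x^2+2y^2+2Mx+M^2)-(f+1)(2x^2+2y^2+Mx)\\
&\qquad-(M+x)(Ks+f^2)+x(f+1)(f-s)\\
&=-x^2-y^2-(1+\gamma s)x-(1+s)\big(\eta s^2+(\gamma-1)s+\tfrac14\big),
\end{align*}
where $\gamma=K+1-2\sigma=1.53$ and $\eta=\sigma(\sigma-1)=0.0204$. The first three terms add up to at most $\frac14(1+\gamma s)^2$. After expanding and dividing by $s$, we find
\begin{align*}
\tfrac12\Delta P&\leq-\eta s^2+\Big(\big(1-\tfrac\gamma2\big)^2-\eta\Big)s-\Big(\frac\gamma2-\frac34\Big)\\
&=-\big(0.0204\,s^2-0.034825\,s+0.015\big).
\end{align*}
This is negative for every $s$, because $0.034825^2<0.001213<0.001224=4\cdot0.0204\cdot0.015$.
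\end{proof}

We first apply the lemma on a smooth doubly connected domain. The topology enters only at the start of the continuity argument.

\begin{prop}\label{annulus}
Let $G$ be a bounded domain whose boundary consists of two disjoint smooth Jordan curves $\Gamma$ and $N$. Let $\lambda$ be the first eigenvalue with Dirichlet conditions on $\Gamma$ and Neumann conditions on $N$, and let $u>0$ be an eigenfunction. If $K\lambda<\Lambda(G)$, then there is a positive solution of $-\Delta\psi=K\lambda\psi$ in $G$ such that
\[\sigma|\nabla\log u|^2-\nabla\log u\cdot\nabla\log\psi\geq\frac\lambda2\qquad\text{in }G.\]
\end{prop}

\begin{proof}
Let $h$ be the harmonic function equal to $0$ on $\Gamma$ and $1$ on $N$. Since $G$ is conformally equivalent to a round annulus, $h$ has no critical points in $G$. By Hopf's lemma it has none on $\partial G$, and $\partial_\nu h>0$ on $N$. Define $u_t$ for $0\leq t<\lambda$, and $\psi_t$ for $0\leq t\leq\lambda$, by
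\[
\begin{cases}-\Delta u_t=tu_t&\text{in }G,\\u_t=0&\text{on }\Gamma,\\\partial_\nu u_t=\partial_\nu h&\text{on }N,\end{cases}
\qquad\qquad
\begin{cases}-\Delta\psi_t=Kt\psi_t&\text{in }G,\\\psi_t=1&\text{on }\Gamma,\\\psi_t=0&\text{on }N.\end{cases}
\]
Both problems are coercive. Their solutions are smooth on $\overline G$ and depend continuously on $t$ in $C^1(\overline G)$. Testing the equations with the negative parts of the solutions shows that $u_t,\psi_t\geq0$. Both functions are then superharmonic, and hence positive in $G$. Hopf's lemma gives $\nabla u_t\neq0$ on $\Gamma$ and $\partial_\nu\psi_t<0$ on $N$. Also $u_t>0$ on $N$, because $\partial_\nu u_t>0$ there.

Consider
\[Q_t=\sigma\psi_t|\nabla u_t|^2-u_t\nabla u_t\cdot\nabla\psi_t-\frac t2u_t^2\psi_t,\]
which is continuous on $[0,\lambda)\times\overline G$. For $t>0$ we have $Q_t=u_t^2\psi_tP_t$ in $G$, where $P_t$ is the function \eqref{P} of the pair $(u_t,\psi_t)$. For every $t\in[0,\lambda)$,
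\[Q_t=\sigma|\nabla u_t|^2>0\quad\text{on }\Gamma,\qquad Q_t=-u_t\,\partial_\nu h\,\partial_\nu\psi_t>0\quad\text{on }N.\]
Since $u_0=h$ and $\psi_0=1-h$, we also have
\[Q_0=\big(\sigma(1-h)+h\big)|\nabla h|^2>0\quad\text{on }\overline G.\]

Suppose that $Q_t$ fails to be positive on $\overline G$ for some $t<\lambda$, and take the least such $t$. Then $t>0$, $Q_t\geq0$, and $Q_t(p)=0$ at some $p\in G$. So $P_t$ has an interior minimum with value zero, contrary to Lemma \ref{touch}. Hence $P_t>0$ in $G$ for all $t\in(0,\lambda)$.

Finally, expand $u_t$ in an orthonormal basis of mixed eigenfunctions, with eigenvalues $\lambda=\lambda_1<\lambda_2\leq\cdots$. By Green's formula, the $k$th coefficient of $u_t$ is $\lambda_k/(\lambda_k-t)$ times that of $h$. Since $\int_Ghu>0$, it follows that $(\lambda-t)u_t$ converges in $L^2(G)$ to a positive multiple of $u$ as $t\uparrow\lambda$. By interior estimates the convergence holds in $C^1_{\rm loc}(G)$. The function $P_t$ is unchanged when $u_t$ is multiplied by a positive constant. We may therefore pass to the limit and take $\psi=\psi_\lambda$.
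\end{proof}

The next lemma reduces the general case to this one. When $D$ meets $\partial\Omega$, the approximating domains pass around $D$ through a thin channel outside $\Omega$.

\begin{lem}\label{approx}
Suppose that $\Omega$ is simply connected and $D$ is connected. Put $U=\Omega\setminus D$, and assume that $\lambda_1^D<\Lambda(U)$. Then there are domains $G_n$ as in Proposition \ref{annulus}, with first mixed eigenvalues $\lambda^{(n)}$ and positive normalized eigenfunctions $u^{(n)}$, such that
\begin{enumerate}
\item each compact subset of $U$ lies in $G_n$ for large $n$;
\item $\lambda^{(n)}\to\lambda_1^D$, and $u^{(n)}\to u_1^D$ in $C^1_{\rm loc}(U)$;
\item $\liminf\Lambda(G_n)\geq\Lambda(U)$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that $\Rbb^2\setminus D$ is connected. Since $\Omega$ is a Jordan domain, a bounded component of $\Rbb^2\setminus D$ would lie in $\Omega$. It would be open and closed in $U$, and hence equal to $U$. This would give $\partial U\subseteq D$ and $\lambda_1^D=\Lambda(U)$, which we have excluded.

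We use the standard outer approximation of a Lipschitz domain \cite[Theorem 1.12]{V}. It provides smooth Jordan domains $\Omega_n\supseteq\overline\Omega$ whose boundaries, in a fixed finite set of charts, are uniformly Lipschitz graphs converging uniformly to $\partial\Omega$. The embeddings $H^1(\Omega_n)\subseteq L^4(\Omega_n)$ then have bounded norms, so
\begin{equation}\label{collar}
\int_{\Omega_n\setminus\Omega}v^2\leq C|\Omega_n\setminus\Omega|^{1/2}\|v\|^2_{H^1(\Omega_n)},\qquad\text{where }|\Omega_n\setminus\Omega|\to0.
\end{equation}
The level curves of the exterior conformal map of $D$ bound smooth closed Jordan regions that shrink to $D$ and contain $D$ in their interiors. Choose such a region $D_n\subseteq\Omega_n$ within distance $1/n$ of $D$. Let $G_n=\Omega_n\setminus D_n$, with $\Gamma=\partial D_n$ and $N=\partial\Omega_n$. Then the first assertion holds.

A function in $C_c^\infty(\Rbb^2\setminus D)$ vanishes on $D_n$ for large $n$. Using such test functions, we get $\limsup\lambda^{(n)}\leq\lambda_1^D$. Extend $u^{(n)}$ by zero to $D_n$. The restrictions to $\Omega$ form a bounded sequence in $H^1_D(\Omega)$, and their $L^2$ norms tend to $1$ by \eqref{collar}. By Rellich's theorem, every weak limit point is non-negative and normalized, and by lower semicontinuity it minimizes \eqref{rayleigh}. So it equals $u_1^D$, and $\lambda^{(n)}\to\lambda_1^D$. Interior estimates complete the proof of the second assertion.

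For the third, extend the positive normalized Dirichlet ground states of $G_n$ by zero. Along a subsequence realizing the lower limit, they converge weakly in $H^1(\Rbb^2)$ and strongly in $L^2$ to some $v\geq0$. This function vanishes outside $\overline\Omega$, so $v\in H^1_0(\Omega)$ because $\Omega$ is Lipschitz. It also lies in the weakly closed subspace $H_0^1(\Rbb^2\setminus D)$. Choose $\phi_k\in C_c^\infty(\Omega)$ and $\chi_k\in C_c^\infty(\Rbb^2\setminus D)$ converging to $v$ in $H^1$. The functions $\min(\phi_k^+,\chi_k^+)$ have compact support in $U$ and converge to $v$. Thus $v\in H^1_0(U)$, and
\[\Lambda(U)\leq\int|\nabla v|^2\leq\liminf\Lambda(G_n).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
Take $G_n$ from Lemma \ref{approx}. Since $K<18/7$, we have $K\lambda^{(n)}<\Lambda(G_n)$ for large $n$. Let $\psi^{(n)}$ be the function given by Proposition \ref{annulus}, and fix $p\in\Omega\setminus D$. Put
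\[a_n=\nabla\log u^{(n)}(p),\qquad b_n=\nabla\log\psi^{(n)}(p).\]
Then $\sigma|a_n|^2-a_n\cdot b_n\geq\lambda^{(n)}/2$. The functions $\psi^{(n)}$ are positive solutions on a fixed disk about $p$, with bounded eigenvalues $K\lambda^{(n)}$. Harnack's inequality and the interior gradient estimate therefore show that $b_n$ is bounded. If $\nabla u_1^D(p)=0$, then $a_n\to0$, and in the limit $0\geq\lambda_1^D/2$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the Faber--Krahn inequality, $\Lambda(\Omega\setminus D)\geq\pi j_0^2/|\Omega|$. Since $\frac7{18}j_0^2>2.24$, Proposition \ref{area} shows that Theorem \ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Suppose first that $\diam D\leq d-\frac52w$. Comparison with a strip gives $\Lambda(\Omega\setminus D)\geq\pi^2/w^2$. By Proposition \ref{cone},
\[\lambda_1^D\leq\frac{16j_0^2}{25w^2}<\frac{3.71}{w^2}<\frac7{18}\cdot\frac{\pi^2}{w^2},\]
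so Theorem \ref{criterion} applies.

In the remaining case, $d-\frac52w<\diam D\leq d/10$, and hence $w>\frac9{25}d$. The set $\overline\Omega$ contains a diameter and the points farthest from its line on either side, so $|\Omega|\geq\frac12dw>\frac9{50}d^2$. Thus $\frac14\sqrt{|\Omega|}>d/10$, and Theorem \ref{main} applies.
\end{proof}

\section{Examples}\label{examples}

The first two examples show that the topological hypotheses are needed. Like the examples in \cite[Section 4]{H}, they rely on symmetry.

\begin{eg}\label{disconnected}
Let $\Omega=(0,1)^2$ and, for $0<\epsilon<\frac12$, let
\[D=([\epsilon,2\epsilon]\times\{0\})\cup(\{0\}\times[\epsilon,2\epsilon]).\]
By simplicity, $u=u_1^D$ is symmetric about the diagonal $x=y$. Reflecting across the two sides that meet at the origin extends $u$ to a positive solution near the origin, invariant under the symmetry group of a square. Its gradient at the origin is therefore zero, and its Hessian is $-\frac12\lambda_1^Du(0)$ times the identity. So the origin is a strict local maximum. The same holds at $(1,1)$. The restriction of $u$ to the diagonal must then have its minimum at an interior point, and by symmetry this is a critical point of $u$.
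\end{eg}

\begin{eg}\label{hole}
Let $\Omega=(0,5)^2\setminus L$, where $L=([1,3]\times[1,2])\cup([1,2]\times[1,3])$. For $0<\epsilon<1$, let $D$ be the connected set $([0,\epsilon]\times\{0\})\cup(\{0\}\times[0,\epsilon])$. The pair is symmetric about the diagonal, and $\Omega$ has right angles at $(2,2)$ and $(5,5)$. The argument of Example \ref{disconnected} gives a critical point of $u_1^D$ on the open segment joining these corners.
\end{eg}

We turn to the sharpness of Theorem \ref{criterion}. Use polar coordinates with $|\theta|<\pi$. On the half-disk
\[H=\{0<r<j_0,\ |\theta|<\pi/2\},\]
with Dirichlet conditions on the circular arc, the first mixed eigenfunction is $J_0(r)$ and its eigenvalue is $1$. The Dirichlet ground state of $H$ is
\[\Psi=J_1(\kappa r)\cos\theta,\qquad\kappa=j_1/j_0,\]
so $\Lambda(H)=\kappa^2$. Opening the straight angle slightly can move the maximum into the interior. For the role of Bessel expansions at a vertex in such questions, see \cite{JM}.

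\begin{eg}\label{sector}
Let $\frac32<\beta<2$, let $\delta>0$ be small, and put
\[u=J_0(r)+\delta J_\beta(r)\cos\beta\theta.\]
The first zero $\varrho(\theta)$ of $u(\cdot,\theta)$ is a smooth function close to $j_0$. Let $\Omega=\{0<r<\varrho(\theta),\ |\theta|<\pi/\beta\}$, and let $D$ be the arc $r=\varrho(\theta)$. Then $u$ is a positive solution of \eqref{mixed} with $\lambda=1$. So it is a multiple of $u_1^D$, and $\lambda_1^D=1$.

On the straight sides, $u=J_0-\delta J_\beta\leq1$. On the bisector, $u>1$ for small $r>0$, because $\beta<2$. The maximum is therefore attained only in the interior. As $\delta\to0$ and $\beta\to2$ we have $\Lambda(\Omega)\to\kappa^2$. This shows that $c_*\leq(j_0/j_1)^2$.
\end{eg}

To make the inequality strict, we bend the sides of this example.

\begin{proof}[Proof of Theorem \ref{sharp}]
Fix $m\in(2,3)$, to be chosen at the end. Constants below may depend on $m$, but not on the other parameters. For $\frac32<\beta<2$ and small $\tau,\delta>0$, let
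\[u=J_0(r)+\tau J_m(r)\cos m\theta+\delta J_\beta(r)\cos\beta\theta.\]
Then $-\Delta u=u$. Again let $\varrho(\theta)$ be the first zero of $u(\cdot,\theta)$.

\emph{Step 1: the domain.} A curve $\theta=\Theta(r)$ is tangent to $\nabla u$ exactly when
\begin{equation}\label{flow}
\Theta'=\frac{\tau mJ_m(r)\sin m\Theta}{-r^2u_r}+\frac{\delta\beta J_\beta(r)\sin\beta\Theta}{-r^2u_r}.
\end{equation}
Consider the region $0<r\leq3$, $|\theta-\pi/\beta|\leq\frac12$. There $J_1(r)\geq cr$, $J_\beta(r)>0$ and $\cos\beta\theta\leq-\frac12$. Moreover $J_\beta'(r)\geq cr^{\beta-1}$ for $r\leq1$. For small $\tau$ and $\delta$, it follows that
\[-u_r\geq c(r+\delta r^{\beta-1})\]
in this region. The first term in \eqref{flow} is thus at most $C\tau r^{m-3}$ in absolute value. The second has the sign of $\pi/\beta-\Theta$ and is at most $C|\Theta-\pi/\beta|/r$ in absolute value.

Solve \eqref{flow} forward from $\Theta(r_1)=\pi/\beta$, and let $r_1\to0$. These bounds and the Arzel\`a--Ascoli theorem give a solution on $(0,3]$ with
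\begin{equation}\label{bounds}
|\Theta-\pi/\beta|+r|\Theta'|\leq C\tau r^{m-2}.
\end{equation}
Let $\Omega=\{0<r<\varrho(\theta),\ |\theta|<\Theta(r)\}$, and let $D$ be the part of its boundary where $r=\varrho(\theta)$. By \eqref{bounds}, $\Omega$ is a curvilinear triangle with $C^1$ sides and angles $2\pi/\beta$, $\pi/2$, $\pi/2$. In particular it is Lipschitz.

The sides $\theta=\pm\Theta(r)$ are tangent to $\nabla u$, so $u$ satisfies the Neumann condition on them. Hence $u$ is a multiple of $u_1^D$, and $\lambda_1^D=1$. Along these sides $u$ decreases from $u(0)=1$, since its derivative with respect to $r$ is $u_r(1+r^2\Theta'^2)<0$. On the bisector, $u>1$ for small $r>0$, because $\beta<2<m$. So the maximum is attained only in the interior. It remains to choose the parameters so that $\Lambda(\Omega)>\kappa^2$.

\emph{Step 2: a limit.} Fix $\tau$, and let $\delta\to0$ and $\beta\to2$. By \eqref{bounds}, $\Theta$ converges uniformly to the solution $\Theta_\tau$ of \eqref{flow} with $\delta=0$ and $\Theta_\tau(0)=\pi/2$. This solution is unique, because the right-hand side is then Lipschitz in $\Theta$ with the integrable constant $C\tau r^{m-3}$. Likewise $\varrho$ converges to the function $\varrho_\tau$ corresponding to $\delta=0$.

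Let $\Omega_\tau$ be the Lipschitz domain defined by $\Theta_\tau$ and $\varrho_\tau$. The domains $\Omega$ eventually lie in any given neighborhood of $\overline{\Omega_\tau}$. As in the proof of Lemma \ref{approx}, this gives $\liminf\Lambda(\Omega)\geq\Lambda(\Omega_\tau)$. It is therefore enough to show that $\Lambda(\Omega_\tau)>\kappa^2$ for small $\tau>0$.

\emph{Step 3: the first variation.} Put
\[q(r)=\int_0^r\frac{mJ_m(\rho)}{\rho^2J_1(\rho)}\,d\rho.\]
From \eqref{flow} and the implicit function theorem,
\[\Theta_\tau(r)=\frac\pi2+\tau\sin\Big(\frac{m\pi}2\Big)q(r)+O(\tau^2),\qquad\varrho_\tau(\theta)=j_0+\tau\frac{J_m(j_0)}{J_1(j_0)}\cos m\theta+O(\tau^2).\]
The first expansion remains valid, uniformly in $r$, after applying $r\partial_r$. The second remains valid after applying $\partial_\theta$. By rescaling $r$ and $\theta$, we can thus write $\Omega_\tau$ as the image of $H$ under a map $\mathrm{id}+\tau V+o(\tau)$, with error measured in $W^{1,\infty}$. Since $\Psi$ is smooth on $\overline H$, Hadamard's formula \cite[Section 5.7]{HP} applies:
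\[\Lambda(\Omega_\tau)=\kappa^2-\frac\tau{\|\Psi\|_{L^2(H)}^2}\int_{\partial H}|\nabla\Psi|^2\,V\cdot\nu+o(\tau).\]

On each of the two radii, $|\nabla\Psi|=J_1(\kappa r)/r$ and $V\cdot\nu=r\sin(m\pi/2)q(r)$. On the arc, $|\nabla\Psi|=\kappa|J_0(j_1)|\cos\theta$ and $V\cdot\nu=J_m(j_0)\cos(m\theta)/J_1(j_0)$. Using
\[\int_{-\pi/2}^{\pi/2}\cos^2\theta\cos m\theta\,d\theta=-\frac{4\sin(m\pi/2)}{m(m^2-4)},\]
we see that the boundary integral equals $\sin(m\pi/2)\,I(m)$, where
\[I(m)=2\int_0^{j_0}\frac{J_1(\kappa r)^2}r\,q(r)\,dr-\frac{4\kappa^2J_0(j_1)^2\,j_0J_m(j_0)}{m(m^2-4)J_1(j_0)}.\]

The power series of $J_m$ and $J_1$ show that $(m-2)q(r)\to\frac12$ boundedly on $(0,j_0]$ as $m\downarrow2$. We also have $(J_0^2+J_1^2)'(z)=-2J_1(z)^2/z$ and $j_0J_2(j_0)=2J_1(j_0)$. Hence
\[\lim_{m\downarrow2}\,(m-2)I(m)=\tfrac12\big(1-J_0(j_1)^2\big)-\kappa^2J_0(j_1)^2.\]
The tabulated value $J_0(j_1)\approx-0.40276$ and $\kappa^2\approx2.53873$ show that the first term exceeds $0.418$ and the second is below $0.412$. So we may fix $m\in(2,3)$ with $I(m)>0$. Since $\sin(m\pi/2)<0$, we conclude that $\Lambda(\Omega_\tau)>\kappa^2$ for small $\tau>0$.
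\end{proof}

\end{document}
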